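\documentclass[a4paper,american]{scrartcl}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{What if collapse is confirmed? The exact price of a deterministic particle ontology for the GRW theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The case for persisting particles and against wave function collapse is usually made with the proviso that no experiment confirms a collapse theory. This paper shows that particles, determinism and a unitary wave function would survive such a confirmation, down to the individual collapses. For a class of Markovian jump theories that includes GRW, it constructs a Bohmian theory with $\lceil 4n/3\rceil$ additional particles, all on continuous trajectories, that reproduces exactly the first $n$ flashes and the collapsing wave function. The paper then proves that for GRW this construction is optimal: at any given time, no regular deterministic theory with the same number of particles has a smaller error. It also proves that no Hamiltonian bounded from below can reproduce the exact GRW waiting time for the first collapse.
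\end{abstract}

\tableofcontents

\section{The state of the art: collapse experiments and the particle ontology}

A quantum theory with determinate measurement outcomes needs a primitive ontology, that is, matter in physical space of which these outcomes consist \citep{Allori2008}. Bohmian mechanics (BM) posits particles. The collapse theory of \citet{GRW1986} (GRW) is supplemented either with a matter density \citep[GRWm;][]{GGB1995} or with flashes \citep[GRWf;][ch.~22]{Bell2004}. \citet{Esfeld2018} argues that, since such an ontology is needed in any case, one does better with persisting particles, a deterministic law and a wave function that never collapses. He makes this verdict conditional on the experiments: it would have to be revised if they confirmed the deviations from standard quantum mechanics that collapse theories predict \citep[cf.][]{Bassi2013}.

Such a result would certainly refute BM with the usual particles and the usual Hamiltonian. To find out whether it would also refute the ontology, one has to ask whether a single theory can meet the following three demands:
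\begin{quote}
(1) Matter consists of finitely many persisting point particles on continuous trajectories.

(2) Their law of motion is deterministic, and the universal wave function evolves unitarily with a time-independent Hamiltonian.

(3) The history that the collapse theory describes is recovered with its exact probabilities. This includes the time and place of each flash and the collapsed wave function at each moment.
\end{quote}
The collapsed wave function in (3) can then only be the wave function of a subsystem. In BM this is the \emph{conditional wave function}: one inserts the actual positions of all the other particles into the universal wave function and normalizes the result \citep{DGZ1992}.

Three lines of research each meet some of these demands:
\begin{enumerate}
\item \emph{Particles with real collapses.} \citet{Bedingham2011} and \citet{Tumulka2011} add Bohmian particles to a collapse theory. In Tumulka's version (GRWp), each collapse is centered on the actual position of a particle plus an independent Gaussian displacement. This gives (1) and (3), but not (2).

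\item \emph{Particles guided by a density matrix.} \citet{Allori2014} let the solution of the GRW master equation guide the particles. Their theory is deterministic and empirically equivalent to GRW. However, its quantum state does not evolve unitarily, and the individual collapses have no counterpart in it.

\item \emph{Collapses induced by a bath.} \citet{Belavkin1995,Belavkin2000} derives spontaneous localization from unitary scattering on an infinite stream of meters, and he formulates quantum jumps as a Dirac boundary value problem in an additional dimension. His pointers are displaced instantaneously and have no trajectories. \citet{Toros2016} obtain GRW for a Bohmian conditional wave function in the limit of instantaneous collisions, whose Poisson statistics they assume. The closest exact result is that of \citet{TW2021}, who build on \citet{GW2003}. They show that continuous collapse models driven by colored Gaussian noise are Bohmian theories. Their bath is a continuum of oscillators, and the hidden variables are combinations of the positions and momenta of these oscillators. So (1) is not met.
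\end{enumerate}

To my knowledge, no known construction meets all three demands. Indeed, they seem to conflict. A GRW collapse is instantaneous and has a random center, and the standard way to obtain it from a unitary evolution is to make a pointer jump. Two questions thus arise. Can continuous deterministic motion produce such collapses exactly? If so, how much has to be added to the ontology? Sections 2 and 3 answer the first question, for any prescribed number of collapses. Section 4 answers the second.

\section{What has to be recovered?}

Consider $N$ spinless particles with configuration $q=(q_1,\dots,q_N)\in\R^{3N}$ and Hamiltonian
\[
H_0=-\sum_{k=1}^N\frac{\hbar^2}{2m_k}\Delta_k+V(q).
\]
The potential $V$ is real, and it is smooth and bounded together with all its derivatives. Call a wave function \emph{smooth} if it lies in every Sobolev space $\mathcal H^s(\R^{3N})$. The initial wave function $\psi_0$ is smooth and normalized.

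A \emph{jump theory} is specified by smooth functions $\ell_\alpha(q,x)>0$, where $x\in\R^3$ is the place of a flash and $\alpha\in\{1,\dots,A\}$ is its type. They are subject to two conditions:
\begin{quote}
(C1) The total rate $R(q)=A\int\ell_\alpha(q,x)^2\,dx$ is the same for every $\alpha$.

(C2) The function $\ell_\alpha$ and each of its partial derivatives are bounded, have an $L^2(dx)$ norm that is bounded uniformly in $q$, and decay faster than any power of $|x|$, locally uniformly in $q$.
\end{quote}
Hence $R$ and its derivatives are bounded. Put $\Lambda=\sup R$ and
\[
U_t=\exp\bigl(-(iH_0/\hbar+R/2)\,t\bigr).
\]
As a bounded perturbation of the free evolution, $U_t$ is a strongly continuous group on each Sobolev space.

Let $f=(\alpha_j,t_j,x_j)_{j\le k}$ be a list of flashes with $0<t_1<\dots<t_k<t$, and let $L_j$ be multiplication by $\ell_{\alpha_j}(\cdot,x_j)$. Define
\begin{equation}\label{K}
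K_t(f)=U_{t-t_k}L_kU_{t_k-t_{k-1}}\cdots L_1U_{t_1}.
\end{equation}
The theory says that the flashes before $t$ have the probability density $\|K_t(f)\psi_0\|^2$, and that the collapsed wave function is $\psi_t=K_t(f)\psi_0/\|K_t(f)\psi_0\|$. Together with Born's rule for $\psi_t$, this yields the probability measure
\begin{equation}\label{P}
P_t(df\,dq)=|(K_t(f)\psi_0)(q)|^2\,df\,dq
\end{equation}
for the flashes and the configuration. Here $df$ is Lebesgue measure for the times and places, and counting measure for their number and types.

Two cases matter most. Let $g$ be the centered Gaussian probability density on $\R^3$ with variance $\sigma^2$ in each direction.

(i) GRW is the case $A=N$ and $\ell_\alpha(q,x)^2=\lambda g(x-q_\alpha)$. Then $R=\Lambda=N\lambda$, and the probability of more than $n$ flashes before $t$ is
\begin{equation}\label{tail}
p_n(t)=e^{-N\lambda t}\sum_{k>n}\frac{(N\lambda t)^k}{k!}.
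\end{equation}

(ii) Take $A=1$ and $\ell(q,x)=\sqrt\lambda\sum_k(m_k/m_0)\,g(x-q_k)^{1/2}$, with a reference mass $m_0$. Averaging over the flashes gives
\[
\dot\rho=-\tfrac i\hbar[H_0,\rho]-\tfrac12\int[\ell(\cdot,x),[\ell(\cdot,x),\rho]]\,dx .
\]
This is the master equation of continuous spontaneous localization \citep[CSL;][]{GPR1990}, so the jump theory shares the experimental predictions of CSL \citep[see][]{Piccione2023}.

Write $Q_t$ for the actual configuration of the $N$ ordinary particles and $Y_t$ for that of the added ones. The \emph{error} of a theory at time $t$ is the total variation distance $\sup_B|P(B)-P_t(B)|$ between \eqref{P} and the theory's joint distribution $P$ of the flashes before $t$ and of $Q_t$. The error bounds the difference in probability of any record present at $t$, and also of any statement about the flashes, the collapsed wave function or the matter density up to $t$.

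\begin{theorem}\label{main}
Fix a jump theory and integers $n\ge0$ and $M\ge4n/3$. There are a self-adjoint, time-independent Hamiltonian $H$ for $N+M$ particles and a wave function $\Phi$ of the $M$ added particles with the following properties. Let $\Psi_t=e^{-iHt/\hbar}(\psi_0\otimes\Phi)$, let the particles move with the velocity given by the probability current, and let their initial configuration be $|\Psi_0|^2$-distributed.
\begin{enumerate}
\item[(a)] Almost surely, the motion exists uniquely for all $t\ge0$ and is continuous and piecewise smooth. The configuration at time $t$ is $|\Psi_t|^2$-distributed.
\item[(b)] The motion singles out at most $n$ events on the world lines of the added particles. Their times, places and types have exactly the distribution of the first $n$ flashes of the jump theory.
\item[(c)] Up to the $n$th of these events, the conditional wave function of the ordinary particles is exactly the collapsed wave function $\psi_t$ belonging to these flashes. Given $Y_t$, the configuration $Q_t$ is $|\psi_t|^2$-distributed.
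\item[(d)] The error at time $t$ is at most the probability that a Poisson variable with mean $\Lambda t$ is at least $n$. For GRW, the error equals $p_n(t)$.
\end{enumerate}
Neither $\Phi$ nor the coupling of the added particles depends on $\psi_0$ or on $V$.
\end{theorem}

The last sentence means that the added particles are not adjusted to a particular experiment. One coupling serves for all of them.

\section{What are the particles, and how do they move?}

Each collapse is produced by one \emph{register} $y=(\alpha,\theta,z)$. It consists of a \emph{marker} particle at $z\in\R^3$, a \emph{clock} coordinate $\theta\in\R$ and a type $\alpha$ that never changes. The register fires when $\theta$ passes through zero from above. The flash is then the event at which the marker is located.

Clocks and types are nothing over and above particle positions. Fix a length $\sigma$, for instance the GRW width. The map
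\[
(\alpha,\theta)\mapsto\xi=\sigma\bigl(\alpha+\pi^{-1}\arctan(\Lambda\theta)\bigr)
\]
is a diffeomorphism onto $A$ disjoint intervals, and three such numbers $\xi$ are the coordinates of one particle. Thus $n$ registers take $n+\lceil n/3\rceil=\lceil4n/3\rceil$ particles. Nothing moves outside these intervals, and unused coordinates stay at rest with an arbitrary fixed wave function. Passing from $(\alpha,\theta)$ to $\xi$ multiplies wave functions by the square root of a Jacobian, which changes neither the motion nor the conditional wave function. I therefore work with $(\alpha,\theta,z)$ throughout.

The initial wave function $\varphi\ge0$ of a register is given by
\begin{equation}\label{phi}
\varphi(y)^2=\frac{\Lambda}{A}\,e^{-\Lambda\theta}\,h(z)\,1_{\theta>0},
\qquad h(z)=\frac{\sigma}{\pi^2(\sigma^2+|z|^2)^2}.
\end{equation}
Since $\int h=1$, it is normalized. Put $\Phi=\varphi^{\otimes n}$. A register that is \emph{active} moves according to $\dot\theta=-r$ and $\dot z=w$, where
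\begin{align}
r(q,y)&=\frac{A\,\ell_\alpha(q,z)^2}{\Lambda h(z)},\label{r}\\
w(q,y)&=\frac1{4\pi h(z)}\int\frac{z-x}{|z-x|^3}\,\bigl[R(q)h(x)-A\,\ell_\alpha(q,x)^2\bigr]\,dx.\label{w}
\end{align}
In GRW, then, the marker drifts in a Coulomb field that attracts it to particle $\alpha$, and the clock runs in proportion to the smeared density of that particle at the marker.

Both fields are smooth, and $r>0$. Each of the two terms in the square brackets has integral $R(q)$, and its Coulomb field is $R(q)z/(4\pi|z|^3)+O(|z|^{-3})$. For the first term this holds because $h$ is radial and has mass $O(1/|z|)$ outside the ball of radius $|z|$. For the second it follows from (C2). The leading terms cancel, so that
\begin{equation}\label{growth}
|w(q,y)|\le C(1+|z|)\quad\text{locally uniformly in }q.
\end{equation}
Gauss's law gives
\begin{equation}\label{gauss}
\dv_z(hw)=h\,(R-\Lambda r).
\end{equation}
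From \eqref{phi}, \eqref{r} and \eqref{gauss} one obtains the two identities on which the construction rests:
\begin{equation}\label{key}
\dv_{(\theta,z)}\bigl(\varphi^2\,(-r,w)\bigr)=R\,\varphi^2\quad(\theta>0),
\qquad\quad
\varphi^2\,r\,\big|_{\theta=0+}=\ell_\alpha(q,z)^2 .
\end{equation}
The first says that the wave function of an active register keeps its shape, whatever $q$ is. The register therefore does not become entangled with the ordinary particles before it fires. The second says that the flux through $\theta=0$ is the collapse rate. After firing, the clock will run at unit speed, and conservation of the flux will multiply the wave function by $\ell_\alpha$. \emph{The instantaneous collapse thus comes from a change of speed, and no position has to jump.}

Several ingredients are familiar. Exponential wave functions on a half-line occur in the dilation theory of \citet{NF1970}. A coordinate that crosses an interface and then records the time elapsed is used by \citet{Belavkin2000}. Obtaining a flow with prescribed densities from a divergence equation is the device of \citet{Moser1965}. The new step is to satisfy both identities \eqref{key} with one $\varphi$ that is independent of $q$.

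The registers are used one after the other. From now on, $y=(y_1,\dots,y_n)$ stands for all of them, except where a single register is explicitly considered. \emph{Sector $k$}, for $0\le k\le n$, is the region in which $\theta_1<\dots<\theta_k<0$ and $\theta_j>0$ for all $j>k$. In this sector, define the vector field $u(q,y)$ by
\begin{equation}\label{u}
(\dot\theta_j,\dot z_j)=
\begin{cases}
(-1,0),&j\le k,\\
\bigl(-r(q,y_j),\,w(q,y_j)\bigr),&j=k+1,\\
(0,0),&j>k+1.
\end{cases}
\end{equation}
Outside the sectors and the interfaces between them, put $u=0$.

Hold $q$ fixed. An integral curve can leave sector $k$ forwards only through $\theta_{k+1}=0$ into sector $k+1$, and backwards only through $\theta_k=0$ into sector $k-1$. These crossings are transversal, and \eqref{growth} excludes escape to infinity in finite time. Hence $u(q,\cdot)$ has a piecewise smooth flow $\Gamma^q_t$ for all $t\in\R$. Its Jacobian $J_t$ is positive. At a forward crossing, $J_t$ is multiplied by the ratio of the normal speeds after and before, which is $1/r$. The formula
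\[
(W_t\chi)(q,y)=J_t(q,y)^{1/2}\,\chi\bigl(q,\Gamma^q_t(y)\bigr)
\]
defines a unitary group, which is measurable and hence strongly continuous. Write $W_t=e^{iGt/\hbar}$. Within each sector,
\[
G=-i\hbar\bigl(u\cdot\nabla_y+\tfrac12\dv_yu\bigr).
\]

As in the one-dimensional Dirac equation, the universal wave function has two components, one for each direction of motion. With the Pauli matrices $\tau_1,\tau_3$, set
\begin{equation}\label{H}
H=H_0+\tau_3G\qquad\text{on }\ \mathbb C^2\otimes\bigl(D(H_0)\cap D(G)\bigr).
\end{equation}
This domain is dense, since it contains the smooth functions with compact support away from the sector boundaries. The operator is symmetric. Complex conjugation commutes with $H_0$ and with $W_t$, and so it anticommutes with $G$. Complex conjugation followed by $\tau_1$ therefore commutes with \eqref{H}. A densely defined symmetric operator that commutes with a conjugation has self-adjoint extensions \citep[Theorem X.3]{RS1975}. Choose any of them as $H$. The proof will show that the choice makes no difference for our initial states.

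The guiding equation is the probability current of \eqref{H} divided by the density:
\begin{equation}\label{guide}
\frac{dQ_{k,t}}{dt}=\frac{\hbar}{m_k}\operatorname{Im}\frac{\Psi_t^\dagger\nabla_k\Psi_t}{\Psi_t^\dagger\Psi_t}(Q_t,Y_t),
\qquad
\frac{dY_t}{dt}=u\,\frac{\Psi_t^\dagger\tau_3\Psi_t}{\Psi_t^\dagger\Psi_t}(Q_t,Y_t).
\end{equation}
The initial wave function is $\psi_0\otimes\Phi$ in the upper component and zero in the lower one. This completes the definition of the theory.

The proof of Theorem~\ref{main} needs one lemma about the registers and one about the ordinary particles.

\begin{lemma}\label{reg}
Let $q(s)$, $s\ge0$, be any continuous path, and put $E(t)=\exp(-\int_0^tR(q(s))\,ds)$. Let a single register be $\varphi^2$-distributed at time $0$ and move with $(-r,w)$, evaluated at $q(s)$. Then:

(i) the density for not having fired by time $t$ and being at $y$ is $E(t)\,\varphi(y)^2$;

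(ii) the density for firing at time $t$ and place $x$ with type $\alpha$ is $E(t)\,\ell_\alpha(q(t),x)^2$.
\end{lemma}

\begin{proof}
Fix $\alpha$. The equation for $z$ does not involve $\theta$. By \eqref{growth} it defines diffeomorphisms $z_0\mapsto Z_t$ of $\R^3$, with Jacobian $D_t$. Let $S_t(z_0)$ be the integral of $r$ along the solution from $0$ to $t$, so that $\theta_t=\theta_0-S_t$ until firing. By \eqref{gauss},
\[
\frac d{dt}\log\bigl(h(Z_t)D_t\bigr)=\frac{\dv_z(hw)}h=R-\Lambda r,
\]
and hence
\begin{equation}\label{cocycle}
e^{-\Lambda S_t}\,h(z_0)/D_t=E(t)\,h(Z_t).
\end{equation}
The map $(\theta_0,z_0)\mapsto(\theta_t,Z_t)$ has Jacobian $D_t$. So the density at time $t$ on $\theta>0$ is $(\Lambda/A)e^{-\Lambda(\theta+S_t)}h(z_0)/D_t$, which by \eqref{cocycle} is (i).

The register fires at $t$ when $\theta_0=S_t(z_0)$. In the variables $t$ and $x=Z_t$, we have $d\theta_0\,dz_0=(r/D_t)\,dt\,dx$. The firing density is therefore
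\[
\frac\Lambda A\,e^{-\Lambda S_t}h(z_0)\,\frac r{D_t}=E(t)\,\frac\Lambda A\,h(x)\,r=E(t)\,\ell_\alpha(q(t),x)^2.\qedhere
\]
\end{proof}

The second lemma adapts the existence argument of \citet{TT2005} to the damped evolution $U_t$.

\begin{lemma}\label{bohm}
Let $\chi$ be smooth, let $\chi_t=U_t\chi$, and let $v$ be the Bohmian velocity field, $v_k=(\hbar/m_k)\operatorname{Im}(\nabla_k\chi_t/\chi_t)$. For $|\chi|^2$-almost every $q$, its integral curve $Q_t(q)$ exists for all $t\ge0$ and avoids the nodes of $\chi_t$. The map $Q_t$ carries the measure
\[
\exp\Bigl(-\int_0^tR(Q_s(q))\,ds\Bigr)\,|\chi(q)|^2\,dq
\]
to $|\chi_t(q)|^2dq$. The same holds with $R$ replaced by $0$ throughout.
\end{lemma}

\begin{proof}
Let $t_*(q)$ be the maximal time of existence away from the nodes. We have $\partial_t|\chi_t|^2+\dv(|\chi_t|^2v)=-R|\chi_t|^2$. Consequently, the image $\mu_t$ of the stated measure, restricted to $\{t_*>t\}$, is the restriction of $|\chi_t|^2dq$ to the set reached by the curves. For any function $b\ge0$ it follows that
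\[
\int_{t_*>s}b(Q_s(q))\,|\chi(q)|^2\,dq\le e^{\Lambda s}\int b\,|\chi_s|^2\,dq .
\]
Take $b=|v|+\bigl|(\partial_s+v\cdot\nabla)\log|\chi_s|\bigr|$. Then
\[
b\,|\chi_s|^2\le C\bigl(|\chi_s||\nabla\chi_s|+|\chi_s||\partial_s\chi_s|+|\nabla\chi_s|^2\bigr),
\]
and the right side is integrable over $[0,t]\times\R^{3N}$. Thus almost every curve has finite length on $[0,\min(t,t_*))$, and $\log|\chi_s(Q_s)|$ has finite variation there. Such a curve approaches neither infinity nor a node, so $t_*>t$.

Finally, let $\delta(t)\ge0$ be the total mass of the nonnegative measure $|\chi_t|^2dq-\mu_t$. Then $\delta(0)=0$ and $\delta'(t)=-\int R\,(|\chi_t|^2dq-d\mu_t)\le0$. Hence $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: the universal wave function.} Let $y$ lie in sector $k$, with $\theta_1>-t$ if $k\ge1$. Read off from it the list of flashes
\[
f(t,y)=(\alpha_j,\ t+\theta_j,\ z_j)_{j\le k}.
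\]
Put $\widetilde K_t(f)=K_t(f)$ if $k<n$. If $k=n$, replace the leftmost factor of \eqref{K} by $e^{-iH_0(t-t_n)/\hbar}$, where $t_0=0$. I claim that the lower component of the wave function stays zero and that the upper one is
\begin{equation}\label{sol}
\Psi_t(q,y)=\bigl(\widetilde K_t(f(t,y))\psi_0\bigr)(q)\prod_{j>k}\varphi(y_j)
\end{equation}
for such $y$, and zero for all other $y$. For the rest of this step, $\Psi_t$ denotes the function so defined. It has the right initial value, and it is smooth in $(t,q,y)$ in each of the regions described.

By (C2) and the Leibniz rule, $\sum_\alpha\int\|\ell_\alpha(\cdot,x)\chi\|_{\mathcal H^2}^2\,dx\le C\|\chi\|_{\mathcal H^2}^2$. Both propagators have norm at most $e^{ct}$ on $\mathcal H^2$, for some $c\ge0$. Integrating over the ordered times yields
\begin{equation}\label{H2}
\int\|\Psi_t(\cdot,y)\|_{\mathcal H^2}^2\,dy\le e^{2ct}\sum_{k\le n}\frac{(Ct)^k}{k!}\,\|\psi_0\|_{\mathcal H^2}^2 .
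\end{equation}
So $H_0\Psi_t$ lies in $L^2$, with a norm that is locally bounded in $t$.

Now follow an integral curve of $u(q,\cdot)$. Within a sector, $f(t,y)$ is constant along it. For $k<n$, differentiating the first factor of \eqref{sol} gives $-(iH_0/\hbar+R/2)\Psi_t$. By the first identity in \eqref{key}, the active register contributes $+(R/2)\Psi_t$ to $(u\cdot\nabla_y+\frac12\dv_yu)\Psi_t$. For $k=n$, neither term in $R$ is present. In both cases,
\[
\bigl(\partial_t+u\cdot\nabla_y+\tfrac12\dv_yu\bigr)\Psi_t=-\tfrac i\hbar H_0\Psi_t .
\]
At a crossing, the factor $\varphi$ of the firing register is replaced by $\ell_\alpha$. By the second identity in \eqref{key}, this multiplies $\Psi_t$ by $r^{1/2}$, while $J_t^{1/2}$ is multiplied by $r^{-1/2}$. So $J_t^{1/2}\Psi_t$ is continuous along the curve.

Running the flow backwards for a time $t$ from a point at which \eqref{sol} applies undoes all the firings and ends in sector $0$. Hence both $\Psi_t$ and $H_0\Psi_t$ vanish along the curves that start outside sector $0$. Integrating along all the curves, we obtain
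\begin{equation}\label{duhamel}
W_t\Psi_t=\Psi_0-\frac i\hbar\int_0^tW_sH_0\Psi_s\,ds .
\end{equation}
By \eqref{H2} and \eqref{duhamel}, $\Psi_t$ is continuous in $L^2$. Moreover, for every $\chi\in D(G)$ and almost every $t$, the absolutely continuous function $\langle\chi,\Psi_t\rangle$ satisfies
\begin{equation}\label{weak}
i\hbar\frac d{dt}\langle\chi,\Psi_t\rangle=\langle G\chi,\Psi_t\rangle+\langle\chi,H_0\Psi_t\rangle .
\end{equation}

For $\eta\in C_c^\infty(0,\infty)$, put $\Psi^\eta_t=\int\eta(s)\Psi_{t+s}\,ds$. This is continuously differentiable in $t$, and it lies in $D(H_0)$ by \eqref{H2}. Equation \eqref{weak} gives
\[
\langle G\chi,\Psi_t^\eta\rangle=\langle\chi,\ i\hbar\,\partial_t\Psi^\eta_t-H_0\Psi^\eta_t\rangle
\qquad\text{for all }\chi\in D(G).
\]
Since $G$ is self-adjoint, $\Psi^\eta_t$ lies in $D(G)$ and $i\hbar\,\partial_t\Psi_t^\eta=(H_0+G)\Psi_t^\eta$. Placed in the upper component, it is thus a strong solution inside the domain \eqref{H}. Therefore $\Psi^\eta_t=e^{-iHt/\hbar}\Psi^\eta_0$ for every self-adjoint extension $H$. Letting $\eta$ tend to a unit point mass at $0$ proves the claim.

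\emph{Step 2: the motion.} As the lower component vanishes, \eqref{guide} gives $\dot Y_t=u(Q_t,Y_t)$. Let $T_j$ be the time at which register $j$ fires, with $T_j=\infty$ if it never does, and let $X_j$ be the position of its marker at that time. Afterwards $\theta_j=T_j-t$ and $z_j=X_j$. Hence $f(t,Y_t)$ is the list $F_t$ of the firings before $t$.

By \eqref{sol}, $\Psi_t(\cdot,Y_t)$ is a positive multiple of $\widetilde K_t(F_t)\psi_0$. This is the first assertion of (c). It also shows that, between firings, $Q_t$ follows the Bohmian velocity field of this wave function and does not depend on the registers that have yet to fire. Given the path of $Q_t$, the active register has a unique motion by \eqref{growth}. There are at most $n$ crossings, all transversal. The motion is therefore unique, continuous and piecewise smooth for as long as $Q_t$ avoids nodes and infinity.

\emph{Step 3: the probabilities.} The following induction extends Tumulka's (\citeyear{Tumulka2011}) calculation for GRWp. For a list $f$ of $k$ flashes, put
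\[
\chi_f=L_kU_{t_k-t_{k-1}}\cdots L_1U_{t_1}\psi_0,
\]
which is smooth. The induction hypothesis is that the first $k$ firings and $Q_{T_k}$ have the joint density $|\chi_f(q)|^2$. For $k=0$ and $T_0=0$, this is the initial distribution.

Let $k<n$. By Lemma~\ref{bohm}, the path that the ordinary particles follow from $T_k$ on, as long as no further register fires, almost surely exists for all later times. It is determined by the initial data of the ordinary particles and of the first $k$ registers. Register $k+1$ is independent of these data and has been at rest until $T_k$. So we may condition on them and apply Lemma~\ref{reg} to this path. Its factor $E$ is precisely the weight in Lemma~\ref{bohm}.

Part (ii) of Lemma~\ref{reg} and Lemma~\ref{bohm} then give the density
\[
\ell_{\alpha_{k+1}}(q,x_{k+1})^2\,\bigl|(U_{t_{k+1}-t_k}\chi_f)(q)\bigr|^2
\]
for the first $k+1$ firings and $Q_{T_{k+1}}$. This is the hypothesis for $k+1$. Part (i) shows that, on the event of exactly $k$ firings before $t$, the list $F_t$, the configuration $Q_t$ and the remaining registers have the joint density
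\begin{equation}\label{joint}
\bigl|(\widetilde K_t(f)\psi_0)(q)\bigr|^2\prod_{j>k}\varphi(y_j)^2 .
\end{equation}
For $k=n$, formula \eqref{joint} follows from Lemma~\ref{bohm} with $R=0$.

The substitution $\theta_j=t_j-t$ turns \eqref{joint} into $|\Psi_t|^2$. This proves (a) and the rest of (c). Integrating $|\chi_f(q)|^2$ over $q$ gives the density of the first $k$ flashes in the jump theory, which proves (b).

By \eqref{joint}, the distribution of $(F_t,Q_t)$ coincides with $P_t$ on lists of fewer than $n$ flashes. The error is thus at most the probability that $T_n<t$. Since $E(s)\ge e^{-\Lambda s}$, each waiting time, conditionally on the earlier ones, stochastically dominates an exponential variable of rate $\Lambda$. This gives the Poisson bound. In GRW, the density on lists of $n$ flashes is that of $P_t$ multiplied by $e^{\Lambda(t-t_n)}\ge1$, and it vanishes on longer lists. So the error is exactly the $P_t$-probability of the longer lists, which is $p_n(t)$. This proves (d).
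\end{proof}

Both ontologies of GRW are thereby derived from particles. The flashes of GRWf are events on the world lines of the markers. By (c), the matter density of GRWm is a conditional expectation:
\[
m_t(x)=\mathbb E\Bigl[\,\sum_{k=1}^Nm_k\,\delta^3(x-Q_{k,t})\ \Big|\ Y_t\Bigr].
\]
\citet{Esfeld2018} objects to GRWm that, in Einstein's experiment with the two half-boxes, matter disappears from one box and turns up in the other without traveling between them. In the present theory, the function $m_t$ behaves in exactly this way, and yet no matter is displaced. When a register fires, what changes suddenly is a conditional probability.

\section{What is the lowest price?}

The construction has two conspicuous features. It uses four real coordinates for each collapse, and its Hamiltonian is of first order in the new momenta. This section shows that, for GRW, the number of coordinates cannot be reduced and a lower bound on the energy cannot be had.

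Consider any deterministic theory of $N+M$ particles in which, for a given initial wave function, the initial configuration in $\R^{3(N+M)}$ fixes the flashes before $t$ and the configuration $Q_t$ of the ordinary particles. The initial configuration may have any probability distribution, and the law need not be Bohmian. Some condition on the law is indispensable, since an infinite sequence of random numbers can be encoded in the digits of one real number.

Call the theory \emph{regular} at $t$ if, apart from a set of probability zero, the initial configurations can be covered by countably many Borel sets with the following property. On each set, the number and types of the flashes are constant, and their times and places, as well as $Q_t$, are Lipschitz functions of the initial configuration. No common bound on the Lipschitz constants is required, so chaotic laws are admitted.

The theory of section 3 is regular. Almost every trajectory avoids the nodes and crosses finitely many interfaces before $t$, each transversally, and none at $t$. By smooth dependence on initial data and the implicit function theorem, $F_t$ and $Q_t$ are smooth near such an initial configuration.

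\begin{theorem}\label{lower}
Let $n=\lfloor3M/4\rfloor$. The error at time $t$ of any regular deterministic theory of $N+M$ particles is at least the probability that the jump theory assigns to more than $n$ flashes before $t$. For GRW, the least error of all such theories is exactly $p_n(t)$, and the theory of Theorem~\ref{main} attains it for all $t$ simultaneously.
\end{theorem}

\begin{proof}
Take one of the countably many sets on which there are $k>n$ flashes. The times, the places and $Q_t$ define a Lipschitz map from this set to $\R^{4k+3N}$. Extend it, coordinate by coordinate, to a Lipschitz map on $\R^{3(N+M)}$. Its image is $\sigma$-compact and has Hausdorff dimension at most $3N+3M$. Since $4k>3M$, the image has Lebesgue measure zero.

Let $Z$ be the union of these countably many images, each taken with its number and types of flashes. As \eqref{P} has a density, $P_t(Z)=0$. Let $B$ be the event that there are more than $n$ flashes and that $(f,q)\notin Z$. The deterministic theory gives $B$ probability zero, whereas $P_t(B)$ is the probability of more than $n$ flashes. This proves the bound. Since $M\ge4n/3$, Theorem~\ref{main}(d) shows that it is attained for GRW.
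\end{proof}

Since the number of GRW flashes is concentrated around $N\lambda t$, there is a sharp threshold at
\[
M/N=\tfrac43\,\lambda t .
\]
For illustration, take $\lambda=10^{-16}\,\mathrm s^{-1}$ and $t=4.4\times10^{17}\,\mathrm s$, roughly the age of the universe. Then $\lambda t=44$. For a Poisson variable with mean $\mu$, the probability of being at least $\mu+a$ is at most $e^{-a^2/2(\mu+a)}$, and the probability of being at most $\mu-a$ is at most $e^{-a^2/2\mu}$. With $M=59N$, the error over this whole period is therefore at most $e^{-N/1416}$. With $M=58N$, every regular deterministic theory has an error of at least $1-e^{-N/352}$.

This is the price of demand (3). If one asks only for the statistics of records at a single time, the density matrix theory of \citet{Allori2014} shows that no particle has to be added. Nor does Theorem~\ref{lower} determine the cost of reproducing the flashes at a finite resolution.

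Let us turn to the energy. In GRW, the probability that $\psi_t$ is still proportional to the Schr\"odinger solution $\psi^0_t=e^{-iH_0t/\hbar}\psi_0$ is exactly $e^{-N\lambda t}$. To see this, suppose that there has been a flash, and fix all the data except the center $x$ of the last one. Different centers give different rays, because the ratio of two shifted Gaussians is constant only on hyperplanes. So at most one value of $x$ leads to the ray of $\psi_t^0$, and this value has probability zero. The same argument applies to the theory of section 3 for any $n\ge1$. This single feature of GRW already restricts the Hamiltonian, even if infinitely many degrees of freedom are added.

\begin{theorem}\label{energy}
Let $(\mathcal Y,\mu)$ be a $\sigma$-finite measure space, which may include discrete indices. Let $H$ be self-adjoint on $L^2(\R^{3N}\times\mathcal Y)$, and let $\Psi_t=e^{-iHt/\hbar}\Psi_0$ be normalized. Let $B_t$ be the set of those $y$ for which $\Psi_t(\cdot,y)$ is a multiple of $\psi^0_t$. If, for some $\Lambda>0$,
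\begin{equation}\label{surv}
\int_{B_t}\|\Psi_t(\cdot,y)\|^2\,\mu(dy)=e^{-\Lambda t}\qquad\text{for all }t\ge0,
\end{equation}
then $H$ is not bounded from below.
\end{theorem}

The proof uses the following classical fact \citep[see][]{Koosis1998}. If $F$ is the boundary function of a nonzero element of the Hardy space $H^2$ or $H^\infty$ of a half-plane, then
\begin{equation}\label{log}
\int_\R\frac{\log|F(t)|}{1+t^2}\,dt>-\infty .
\end{equation}
\citet{Khalfin1958} used it to exclude the exponential decay of a survival amplitude. His argument does not apply directly, since $B_t$ depends on $t$ and on the state. The main step is to show that $B_t$ is in fact constant, by a dichotomy of the kind used by \citet{Hegerfeldt1994}.

\begin{proof}
Suppose that $H$ is bounded from below. Adding constants to $H$ and $H_0$ changes only phases, so we may assume that both are nonnegative. Set $\hbar=1$.

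The vector-valued function $\Psi_t/(t-i)$ is square integrable over $t\in\R$ and contains only frequencies $e^{-i\omega t}$ with $\omega\ge0$. Let $(e_a)$ be an orthonormal basis of $L^2(\R^{3N})$. By Fubini's theorem, for almost every $y$, all the functions
\[
F_a(t,y)=\langle e_a,\Psi_t(\cdot,y)\rangle/(t-i)
\]
belong to $H^2$ of the lower half-plane. The functions $b_a(t)=\langle e_a,\psi^0_t\rangle$ belong to $H^\infty$ of the same half-plane.

Now $y\in B_t$ if and only if all the minors $F_ab_c-F_cb_a$ vanish at $t$. These minors are in $H^2$. By \eqref{log}, each of them vanishes either for almost no $t$ or for almost all $t$. Consequently, almost every $y$ lies in $B_t$ either for almost no $t$ or for almost all $t$. Let $B$ be the set of the points of the second kind. By Fubini's theorem again, $B_t=B$ up to a null set for almost every $t$.

Hence \eqref{surv} says that $\|1_B\Psi_t\|^2=e^{-\Lambda t}$ for almost all $t>0$, and by continuity for all $t\ge0$. In particular, $1_B\Psi_0=\Psi_0$, so that
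\[
|\langle\Psi_0,\Psi_t\rangle|=|\langle\Psi_0,1_B\Psi_t\rangle|\le e^{-\Lambda t/2}\qquad(t\ge0).
\]
But $\langle\Psi_0,\Psi_t\rangle$ is a nonzero $H^\infty$ function of modulus at most $1$. This contradicts \eqref{log}.
\end{proof}

The theorem concerns the individual wave functions. If one asks only for an exponential decay of coherence in a reduced density matrix, positive Hamiltonians can deliver it \citep{BF2017}. The theorem also concerns the exact law for all times, and it does not exclude approximations. What it rules out is an exact version of GRW obtained by adding further particles with the ordinary kinetic energy and potentials bounded from below.

\section{Conclusion}

The argument of \citet{Esfeld2018} for particles and against collapse was conditional on the outcome of experiments. Theorem~\ref{main} shows that the availability of the ontology he defends does not depend on this outcome. If GRW were confirmed, then for any finite period and any positive tolerance there would still be a theory of finitely many persisting particles, with continuous trajectories, a deterministic law and a unitary wave function, whose error stays below that tolerance. Until its registers are used up, this theory reproduces each flash and the collapsed wave function exactly. If CSL were confirmed, the same construction would reproduce the statistics of its records, though not its diffusive paths.

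The result has limits. It is non-relativistic, it assumes smooth bounded potentials, and it requires collapse operators that are functions of position, which leaves out the dissipative models. Moreover, the law of the added particles singles out an origin in space and an order among the registers. I do not claim that it is simpler than the GRW law. Esfeld's arguments from particle evidence, from composition and from continuous motion would survive a confirmation of collapse. His argument from the simplicity of the dynamics would not.

What such a confirmation would change can now be stated quantitatively. Whoever wants to keep the entire GRW history within a regular deterministic particle theory needs four thirds of a particle for each collapse, and this number suffices. Whoever obtains it exactly from a unitary wave function has to give up a lower bound on the energy. One may judge this price too high, but neither the statistics of the collapses nor their instantaneous character forces one to abandon particles or determinism.

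\end{document}
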